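\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Fb}{{\cal F}_b}
\newcommand{\HH}{{\cal H}}
\begin{document}
\title{Closed necks and the global energy minimum\\ of elastic axisymmetric vesicles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Podgornik, Svetina and \v Zek\v s [Phys.\ Rev.\ E {\bf 51} (1995) 544] proposed that smooth contours give the global minimum of the bending energy in the bilayer-couple model. We decide this question for axisymmetric vesicles at all energies up to that of two spheres. The main result is that every nonspherical vesicle in this energy range obeys $V<\frac12\Delta A\,(3-\Delta A^2)$, where $V$ and $\Delta A$ are the reduced volume and area difference. The bound is sharp for every $0<\Delta A\le\sqrt2$. On the bounding curve the proposal fails: two spheres joined by a closed neck are the only global minimum, and every smooth contour has a higher energy. Wherever the energy can be brought below that of two spheres the proposal holds, and the minimum is attained by an analytic, force-free contour.
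\end{abstract}

Podgornik, Svetina and \v Zek\v s \cite{PSZ} showed that the competing axisymmetric shape equations of Refs.~\cite{HO,ZL,JS} differ only by a constant of integration, which vanishes for a smooth contour. They identified one such constant with a point force at the poles. On the evidence of a numerical example, they proposed that the smooth, force-free contour is the global minimum of the bending energy. The proposal matters because phase diagrams are computed by integrating the force-free equation.

Recently Wu \cite{Wu} confirmed that a pole carrying a force is not a free critical point, but this does not show that a smooth minimum exists. At fixed area and volume, Choksi and Veneroni \cite{CV} obtained minimizers among systems of axisymmetric surfaces, and Metsch \cite{Me} obtained smooth axisymmetric spheres. Scharrer and West \cite{SW} fixed the area and the area difference instead. In the normalization used below, they found smooth minimizers for $0<\Delta A<\sqrt2$ and none at $\Delta A=\sqrt2$. They also showed that an axisymmetric surface with $\Delta A<0$ has energy at least $3/2$.

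None of these existence results imposes all three constraints. For that problem, numerical and asymptotic work \cite{SZ,SBL,Fo} shows that the pear and stomatocyte branches end in two spheres joined by a neck of zero radius. Following a branch does not exclude other shapes, however. We know of no earlier proof that these limit shapes are global minima along the whole limit line, or that they bound the low energy part of the phase diagram. We prove both facts here. We use the bilayer-couple model throughout; at fixed area and area difference, a spontaneous curvature only adds a constant to the energy.

By a {\it contour} we mean a simple arc $(x(s),z(s))$, $0\le s\le s_*$, whose two ends lie on the axis $x=0$ and which has $x>0$ elsewhere. A dot denotes the derivative with respect to the arclength $s$, and $\dot x=\cos\psi$, $\dot z=-\sin\psi$. We assume only that $\psi$ is locally absolutely continuous between the ends and that the bending energy is finite, so the singular poles of Ref.~\cite{PSZ} are admitted. Let $c_p=\sin\psi/x$, $c_m=\dot\psi$, $H=\frac12(c_p+c_m)$ and $d\alpha=\frac12x\,ds$. The energy, area difference, area and volume are
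\begin{equation}
\Fb=\int H^2d\alpha,\quad \Delta A=\int H\,d\alpha,\quad A=\int d\alpha,\quad V=\tfrac32\int x^2c_p\,d\alpha .
\end{equation}
All four equal $1$ on the unit sphere. We orient the contour so that $V>0$, and take $A=1$ unless stated otherwise. With multipliers $L,M,N$, the shape function of Ref.~\cite{PSZ} reads
\begin{equation}
\HH=2\dot H\cos\psi+\tfrac12(c_m^2-c_p^2)\sin\psi+\tfrac12\left(L\sin\psi+Mx+Nc_p\sin\psi\right).
\label{Hdef}
\end{equation}
The force-free equation is $\HH=0$, and a polar force $f_0$ gives $x\HH=f_0$.

A few elementary facts will be needed. For any part of the contour put
\begin{equation}
Q=\int\Big(x\dot\psi^2+\frac{\sin^2\psi}{x}\Big)ds\ \ge\ 2\,{\rm Var}(\cos\psi),
\label{Q}
\end{equation}
where Var is the total variation. The integrand equals $4xH^2-2\dot\psi\sin\psi$, so $Q$ is finite. Hence $\cos\psi$ has limits at the two ends, and convergence of $\int\sin^2\psi\,ds/x$ forces these to be $+1$ and $-1$. For the whole contour, therefore,
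\begin{equation}
\Fb=\tfrac12+\tfrac18Q=1+\tfrac14\int(c_m-c_p)^2d\alpha .
\label{FQ}
\end{equation}
Thus $\Fb\ge1$, with equality only for a sphere. This much holds also for arcs that are not simple. For such arcs we use the Li-Yau inequality \cite{LY}: a closed surface with square integrable mean curvature and a point of multiplicity $n$ has $\Fb\ge n$. An arc with $\Fb<2$ is therefore simple.

The theorem of turning tangents, applied to a contour and its mirror image, lets us take $\psi(0)=0$ and $\psi(s_*)=\pi$. We write $X$ for the largest value of $x$, and $s_X$ for a point where it is attained. The tangent at $s_X$ points downward.

Now consider two spheres with signed radii $r_1\ge|r_2|$, where $r_2<0$ describes an inner sphere with reversed normal. They have $\Fb=2$, and
\begin{equation}
r_1^2+r_2^2=1,\quad r_1+r_2=\Delta A,\quad r_1^3+r_2^3=V_*(\Delta A)\equiv\tfrac12\Delta A\,(3-\Delta A^2).
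\label{two}
\end{equation}
For $0<\Delta A\le\sqrt2$ the first two equations determine the radii. We shall prove three statements.

\medskip\noindent
(A) {\it Every nonspherical contour with $\Fb\le2$ satisfies
\begin{equation}
V<V_*(\Delta A).
\label{main}
\end{equation}
For $\Delta A\ge1$ the same holds for every closed, connected, embedded, nonspherical surface of class $C^2$ with $\Fb\le2$, of any genus and without symmetry.}

\medskip\noindent
(B) {\it Every point of the curve $V=V_*(\Delta A)$, $0<\Delta A\le\sqrt2$, is a limit of points $(V,\Delta A)$ belonging to contours with $\Fb<2$.}

\medskip\noindent
(C) {\it If some contour with given $V$ and $\Delta A$ has $\Fb<2$, then the minimum of $\Fb$ over such contours is attained. Any minimizing contour, whatever its energy, generates a real analytic surface and solves $\HH=0$.}

\medskip
We start with (A) for $\Delta A\ge1$. The Schwarz inequality gives $\Delta A\le\sqrt2$. The case $\Delta A=1$ is the isoperimetric inequality, so let $r_2>0$. We use inner parallel surfaces, as in the argument of Heintze-Karcher and Montiel-Ros \cite{HK}; Julin and Niinikoski \cite{JN} applied that argument to surfaces of nearly constant mean curvature.

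Let ${\cal A}(\tau)$ be the normalized area of the set of interior points at distance $\tau$ from the surface, and let $\Gamma_\tau$ be the set of their nearest surface points. On $\Gamma_\tau$ both principal curvatures $c_1,c_2$ are at most $1/\tau$. The area formula gives
\begin{equation}
{\cal A}(\tau)\le\int_{\Gamma_\tau}(1-\tau c_1)(1-\tau c_2)\,d\alpha\le\int(1-\tau H)^2d\alpha\le(r_1-\tau)^2+(r_2-\tau)^2 .
\label{par}
\end{equation}
This applies to contours as well, since the parallel curve is locally absolutely continuous and points nearest to a pole lie on the axis. Apply the coarea formula up to depth $r_2$, and the isoperimetric inequality to the remaining interior. Then
\begin{equation}
V\le3\int_0^{r_2}{\cal A}(\tau)\,d\tau+{\cal A}(r_2)^{3/2}\le r_1^3+r_2^3 .
\end{equation}
Equality would require equality in Eq.~\ref{par} for almost every $\tau<r_2$. Almost every point would then be umbilic or have $H=1/\tau$. Using two values of $\tau$ shows that the surface is totally umbilic, hence a sphere. This proves (A) for $\Delta A\ge1$.

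For $\Delta A<1$ the radius $r_2$ is negative and this argument is not available. We replace it by the following inequality, valid for every nonspherical contour with $\Fb\le2$ and every $0<t\le X$:
\begin{equation}
\tfrac12t^2(3X+t)\,\Fb+3Xt\,\Delta A+\tfrac32(X-t)A-V>\tfrac12(X+t)^3 .
\label{key}
\end{equation}
Its limit $t\to0$ is a classical Bonnesen form of the isoperimetric inequality for bodies of revolution.

Let us first see that Eq.~\ref{key} implies Eq.~\ref{main}. The choice $t=X$ gives $V<3X^2\Delta A$. Hence $0<\Delta A<1$, and the radii in Eq.~\ref{two} are defined. If $|r_2|\ge X$ we are done, because
\[
V_*=\Delta A\,(r_1^2+r_1|r_2|+r_2^2)\ge3r_2^2\,\Delta A .
\]
Otherwise take $t=|r_2|$ and
\[
P(r)=(r+t)^2\left(\tfrac12(3X+t)-r\right)=\tfrac12t^2(3X+t)+3Xtr+\tfrac32(X-t)r^2-r^3 .
\]
The left side of Eq.~\ref{key} is at most $P(r_1)+P(r_2)+V_*-V$, and the right side is $P(X)$. Now $P(r_2)=0$, while $P(r_1)\le P(X)$ because $P'=3(X-r)(r+t)$. Thus $V<V_*$.

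To prove Eq.~\ref{key} we bound its integrand from below by total derivatives, as in the Hamilton-Jacobi method. Rescale so that $t=1$. Then $X\ge1$, and the area is no longer normalized. Define
\begin{equation}
\ell_\beta=x\left[\beta H^2+2XH+X-1-x\sin\psi\right],\quad \beta_0=X+\tfrac13,\quad E=\beta_0+X^2+\tfrac13X^3 .
\end{equation}
In this notation Eq.~\ref{key} becomes
\begin{equation}
\int\ell_{\beta_0}\,ds>2E .
\label{key2}
\end{equation}

We first treat the points where $0\le\psi\le\pi$. Let $B$ be $X$ or $X+1$, put $\lambda=X(B-X)<\beta_0$, and set
\[
\Phi_B=Bx\left(\psi-\tfrac\pi2\right)-(\beta_0-\lambda)\cos\psi,\qquad
g_B(x)=\int_0^x\Big(w\sqrt{X^2-w^2}+B\arccos\frac wX\Big)dw .
\]
Use $xH^2\ge\dot\psi\sin\psi$ with weight $\beta_0-\lambda$, and $H^2\ge2H/X-1/X^2$ with weight $\lambda$. This gives
\[
\ell_{\beta_0}-\dot\Phi_B\ge{\cal R}\equiv(B-x^2)\sin\psi+B\left(\tfrac\pi2-\psi\right)\cos\psi+x\Big(X-\frac BX\Big).
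\]
The function ${\cal R}$ is unchanged by $\psi\to\pi-\psi$. For $0\le\psi<\pi/2$,
\[
\frac{\partial}{\partial\psi}\frac{\cal R}{\cos\psi}=\frac{(X\sin\psi-x)(x+B\sin\psi/X)}{\cos^2\psi}.
\]
So ${\cal R}/\cos\psi$ is least at $\sin\psi=x/X$, where it equals $g_B'(x)$. Therefore
\begin{equation}
\ell_{\beta_0}\ge\dot\Phi_B+g_B'(x)\,|\dot x|\qquad(0\le\psi\le\pi).
\label{outer}
\end{equation}

Put $G_B=g_B-\frac\pi2Bx$. At $\psi=0$ the sum $\Phi_B+g_B$ equals $G_B(x)$ up to a constant. From a point $(x,\psi=0)$ to the point $(X,\pi/2)$ this sum increases by $E-G_B(x)$. We record that
\begin{equation}
G_B'=x\sqrt{X^2-x^2}-B\arcsin\frac xX\le\Big(X-\frac BX\Big)x,\qquad G_{X+1}\le G_X ,
\label{G1}
\end{equation}
and that
\begin{equation}
G_X(x)-G_X(\hat x)\le\tfrac14\hat x^2\qquad(0\le x\le\hat x\le X).
\label{G2}
\end{equation}
To check Eq.~\ref{G2}, note that $-G_X'(x)\le X\chi(x/X)$, where $\chi(w)=\arcsin w-w\sqrt{1-w^2}$ is nonnegative, convex and zero at $w=0$. The left side is therefore at most $\hat x^2\int_0^1\chi\,dw=(\frac\pi2-\frac43)\hat x^2$.

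The rest of the contour consists of maximal intervals on which $\psi<0$ or $\psi>\pi$. We call these {\it pockets}. The reflection $s\to s_*-s$, $\psi\to\pi-\psi$ exchanges the two kinds, so we describe only the first. On such a pocket write
\[
\theta=-\psi,\qquad\sigma=\sin\theta,\qquad c=\cos\theta=\dot x,\qquad k=-H=\tfrac12(\dot\theta+\sigma/x).
\]
A pocket is {\it shallow} if $\theta\le\pi/2$ throughout, and {\it deep} otherwise.

Each pocket contributes zero to $\int\dot\psi\sin\psi\,ds$, so on it $Q=4\int xk^2ds$. For the same reason the complement of the pockets has $Q\ge4$. By Eq.~\ref{FQ} the whole contour has $Q\le12$, so the pockets together have
\begin{equation}
Q\le8 .
\label{budget}
\end{equation}
Eq.~\ref{Q} now shows that $\theta\le\pi$ in every pocket and that at most one pocket is deep. In particular $-\pi\le\psi\le2\pi$, so $\psi(s_X)=\pi/2$. A deep pocket with $\psi<0$ must come before $s_X$, since otherwise ${\rm Var}(\cos\psi)>1+1+2+2=6$.

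On a pocket the integrand splits as
\begin{equation}
\ell_\beta=(X-1)\,x(1-k)^2+x\left[(\beta-X+1)k^2-2k+x\sigma\right].
\label{split}
\end{equation}
Write $w_+=\max(w,0)$ and $\bar\sigma=\sin\min(\theta,\pi/2)$. The first term is controlled by
\begin{equation}
x(1-k)^2\ge\frac{d}{ds}\,\tfrac12(x-\bar\sigma)_+^2 .
\label{proj}
\end{equation}
For $\theta\ge\pi/2$ the right side is nonpositive. For $\theta\le\pi/2$ it equals $c\,(x-\sigma)_+(1-\dot\theta)$. The inequality then follows because $1-k$ is the mean of $1-\sigma/x$ and $1-\dot\theta$, so that $x(1-k)^2\ge(x-\sigma)(1-\dot\theta)$.

Consider a shallow pocket. Integrating by parts as in Ref.~\cite{DHMT}, and using $\theta\ge\sigma c$, we get
\[
\int2xk\,ds=\int(\sigma-\theta c)\,ds\le\int\sigma^3ds\le\int x^2\sigma\,ds+\tfrac25I,\qquad I=\int\frac{\sigma^4}{x}\,ds .
\]
The last step is the inequality of the arithmetic and geometric means for the three terms $x^2\sigma$, $\sigma^4/(5x)$, $\sigma^4/(5x)$. We claim that $I\le\frac45Q$. This is clear if $\max\sigma^2\le\frac45$. Otherwise Eq.~\ref{budget} gives
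\[
Q-I=\int\Big(x\dot\theta^2+\frac{\sigma^2c^2}{x}\Big)ds\ge{\rm Var}(\sigma^2)\ge\tfrac85\ge\tfrac15Q .
\]
For $\beta=\beta_0$ the second term of Eq.~\ref{split} thus integrates to at least $\frac13Q-\frac8{25}Q>0$. Since $x$ increases along a shallow pocket, Eqs.~\ref{proj} and \ref{G1} show that $\int\ell_{\beta_0}ds$ exceeds the increment of $G_B$.

We may now combine this with Eq.~\ref{outer}. On any stretch that contains no deep pocket and has $0\le\psi\le\pi$ at both ends,
\begin{equation}
\int\ell_{\beta_0}\,ds\ge\big[\Phi_B\big]+\int g_B'(x)\,|\dot x|\,ds ,
\label{stretch}
\end{equation}
where the brackets denote the increment. If the whole contour has no deep pocket, take $B=X$. The right side is then at least $2\beta_0+2g_X(X)=2E$. Equality excludes shallow pockets and requires $c_m=c_p$ almost everywhere, so it occurs only for a sphere. This proves Eq.~\ref{key2} in that case.

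There remains the deep pocket, which is where a closing neck makes the inequality sharp. By reflection we may assume $\psi<0$ in it. Let it begin at $s_1$ and end at $s_4$. Let $s_2$ and $s_3$ be its first and last points with $\theta=\pi/2$, and put $x_i=x(s_i)$. We shall show that
\begin{equation}
\int_{s_1}^{s_4}\ell_{X+1}\,ds>\tfrac43+G_{X+1}(x_4)-G_X(x_1).
\label{deep}
\end{equation}
This suffices. By Eq.~\ref{budget}, replacing $\ell_{X+1}$ by $\ell_{\beta_0}$ on the pocket costs $\frac23\int xk^2ds\le\frac43$. Apply Eq.~\ref{stretch} to $[0,s_1]$, $[s_4,s_X]$ and $[s_X,s_*]$, with $B=X$, $X+1$ and $X$ respectively. The three contributions are at least $G_X(x_1)$, $E-G_{X+1}(x_4)$ and $E$. Adding the pocket gives Eq.~\ref{key2}.

We prove Eq.~\ref{deep} by treating the three parts of the pocket in turn. Put
\[
y=1-k,\qquad p=1-\frac\sigma x,\qquad\hat\ell=x(2k^2-2k+x\sigma),\qquad S_0=\tfrac23(1-c^3)-x\sigma c .
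\]
Then $\ell_{X+1}=\hat\ell+(X-1)xy^2$ and $\dot\theta=1+p-2y$. Direct differentiation gives, for any function $K(\theta)$,
\begin{gather}
\hat\ell-\frac d{ds}\left[S_0+K(x-\sigma)^2\right]=x\left(2y^2-2b\,yp+a\,p^2\right),\label{ident}\\
a=2c^2+x\sigma+2Kc-K'(2x-\sigma),\qquad b=2c^2+2Kc-K'(x-\sigma).\nonumber
\end{gather}
We need three choices of $K$, all for $0\le\theta\le\pi/2$:
\[
\begin{array}{llll}
K=0, & x\ge0: & b=2c^2, & a=b+x\sigma;\\[3pt]
K=\frac23(1-c), & x\le\sigma: & b=\frac23(1+2c-x\sigma), & a=b+\frac13x\sigma;\\[3pt]
K=-\frac14c, & \sigma\le x\le X: & b=\frac14(6c^2+\sigma^2-x\sigma), & a=b+\frac34x\sigma .
\end{array}
\]
In each case $|b|\le a$. In the first two cases $|b|\le2$, so the right side of Eq.~\ref{ident} is nonnegative. In the third $|b|\le X+1$, so it is nonnegative once $(X-1)xy^2$ is added.

On the first part, $[s_1,s_2]$, use the continuously differentiable function
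\[
S_0+\tfrac23(1-c)(\sigma-x)_+^2-\kappa\,c\,(x-\sigma)_+^2,\qquad\kappa=0\ \ {\rm or}\ \ \tfrac14 .
\]
It equals $-\kappa x^2$ at $\theta=0$ and $\frac23+\frac23(1-x)_+^2$ at $\theta=\pi/2$. Hence
\begin{equation}
\int_{s_1}^{s_2}\hat\ell\,ds\ge\tfrac23+\tfrac23(1-x_2)_+^2,\qquad
\int_{s_1}^{s_2}\ell_{X+1}\,ds\ge\tfrac23+\tfrac23(1-x_2)_+^2+\tfrac14x_1^2 .
\label{first}
\end{equation}

For the middle part, define $S$ on $0\le\theta\le\pi/2$ by $S=S_0$ where $x\ge\sigma$, and by
\[
S=x\theta-\int_0^x\left(\arcsin w+w\sqrt{1-w^2}\right)dw\qquad(x\le\sigma).
\]
On $x=\sigma$ both expressions have the value $\frac23-c+\frac13c^3$, the $x$ derivative $-\sigma c$ and the $\theta$ derivative $\sigma$. So $S$ is continuously differentiable. For $x\le\sigma<1$,
\[
\hat\ell-\dot S=2xy^2+c\left[\Psi(\theta)-\Psi(\arcsin x)\right],\qquad\Psi(\theta)=\frac{(1+x^2)\sigma-2x}{c}-\theta .
\]
Since $\partial\Psi/\partial\theta=(\sigma-x)^2/c^2$, this is nonnegative. Together with Eq.~\ref{ident} for $K=0$, it gives $\hat\ell\ge\dot S$ on the whole range.

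Let $U(x)=S(x,\pi/2)$. For $x\ge1$ we have $U=\frac23$. For $x\le1$ we have $U'=\arccos x-x\sqrt{1-x^2}$ and $U''=-2\sqrt{1-x^2}$, with $U(0)=0$. Thus $U$ is nondecreasing and $U\le\frac\pi2x$. Taylor's formula at $x=1$ gives
\begin{equation}
\tfrac23-U(x)\le(1-x)_+^2\int_0^12w\sqrt{1-w^2}\,dw=\tfrac23(1-x)_+^2 .
\label{U}
\end{equation}

Now take the function equal to $S(x,\theta)-2U(x)$ for $\theta\le\pi/2$, and to $-S(x,\pi-\theta)$ for $\pi/2\le\theta\le\pi$. It is continuously differentiable, and its derivative along the contour is at most $\hat\ell$. In the first range this holds because $U'\dot x\ge0$. In the second it holds because $\hat\ell$ is invariant under $\theta\to\pi-\theta$, $s\to-s$. At $\theta=\pi/2$ the function equals $-U$, so
\begin{equation}
\int_{s_2}^{s_3}\hat\ell\,ds\ge U(x_2)-U(x_3)\ge\tfrac23-\tfrac23(1-x_2)_+^2-\tfrac\pi2x_3 .
\label{middle}
\end{equation}

We add the first two parts in one of two ways. If $x_3\ge x_1$, use the first inequality in Eq.~\ref{first}. By Eqs.~\ref{proj} and \ref{G1},
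\[
(X-1)\int_{s_1}^{s_3}xy^2ds\ge(X-1)\left[\tfrac12(x_3^2-x_1^2)-x_3\right]\ge G_X(x_3)-G_X(x_1)-(X-1)x_3 .
\]
If $x_3<x_1$, use the second inequality in Eq.~\ref{first} together with Eq.~\ref{G2}. In both cases Eq.~\ref{middle} yields
\begin{equation}
\int_{s_1}^{s_3}\ell_{X+1}\,ds\ge\tfrac43+G_X(x_3)-G_X(x_1)-\left(X-1+\tfrac\pi2\right)x_3 .
\label{sum}
\end{equation}

On the last part, $[s_3,s_4]$, we again have $\theta\le\pi/2$. Let $f(\theta)=(X+\frac32)\sigma-\frac12\theta$. Substituting $\dot\theta=2k-\sigma/x$, minimizing over $k$ and using Eq.~\ref{G1}, we find
\begin{gather*}
\ell_{X+1}-\frac d{ds}\left[G_{X+1}(x)-xf\right]\ge x^2\sigma+\tfrac12(\sigma-\theta c)-x\,q(c),\\
q(c)=\frac{\left[X+\frac12-(X+\frac32)c\right]^2}{X+1}-(X-1)(1-c)-\frac cX .
\end{gather*}
The function $q$ is convex, with $q(1)<0$ and $q(0)=(X+\frac54)/(X+1)\le\frac98$. Hence $q\le\frac98(1-c)$. On the other hand,
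\[
\sigma(\sigma-\theta c)-(1-c)^2=c\,\sigma\left(2\tan\tfrac\theta2-\theta\right)\ge0 ,
\]
and so $x^2\sigma+\frac12(\sigma-\theta c)\ge\sqrt2\,x(1-c)\ge x\,q(c)$. It follows that
\begin{equation}
\int_{s_3}^{s_4}\ell_{X+1}\,ds\ge G_{X+1}(x_4)-G_{X+1}(x_3)+\left(X+\tfrac32-\tfrac\pi4\right)x_3 .
\label{last}
\end{equation}
Add Eqs.~\ref{sum} and \ref{last}. Since $G_X\ge G_{X+1}$, $x_3>0$ and $\frac52>\frac{3\pi}4$, we obtain Eq.~\ref{deep}. The proof of (A) is complete.

We next prove (B) by opening the neck with arcs of constant mean curvature, a device used by Scharrer \cite{Sch}. The first order energy gain is the one familiar from Ref.~\cite{Fo}. We may assume $\Delta A\ne1$. Let $e$ be the sign of $r_2$ and let $\rho>0$ be small. For $i=1,2$ take the arc with $H=1/r_i$ given by
\[
x\sin\psi=e\rho+(x^2-\rho^2)/r_i,\qquad\rho\le x\le X_i=|r_i|\,(1-e\rho/r_i).
\]
Its tangent is vertical at both ends. Join the two arcs at $x=\rho$, and close them with hemispheres of radii $X_1$ and $X_2$.

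On each arc $x^2\cos^2\psi=(X_i^2-x^2)(x^2-\rho^2)/r_i^2$. With $x^2=X_i^2\cos^2\varphi+\rho^2\sin^2\varphi$ this gives $|ds|=|r_i|\,d\varphi$, $0\le\varphi\le\pi/2$. The energy of the arc is therefore $X_i/(2|r_i|)+O(\rho^2|\ln\rho|)$. Each hemisphere contributes $\frac12$, so
\begin{equation}
\Fb=2-\frac\rho2\,\Big|\frac1{r_1}+\frac1{r_2}\Big|+O(\rho^2|\ln\rho|).
\end{equation}
The linear term does not vanish, because $r_1+r_2>0$. For small $\rho$ we thus have $\Fb<2$, and the arc is simple. As $\rho\to0$ its $A$, $V$ and $\Delta A$ tend to those of the two spheres. Rescaling to $A=1$ proves (B).

We turn to (C). The existence proof is the direct method, as in Refs.~\cite{CV,Me}. An integration by parts gives $s_*=\int2xH\sin\psi\,ds\le4\sqrt{\Fb}$, so a minimizing sequence has bounded lengths. Extend the functions $x_n$ by zero. A subsequence converges uniformly to some $x$ with $\int x\,ds=2$. On compact subsets of $\{x>0\}$ the angles $\psi_n\in[-\pi,2\pi]$ are bounded in $W^{1,2}$, so we may assume that they converge weakly and uniformly there.

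Each component of $\{x>0\}$ carries a limit arc with both ends on the axis, which has energy at least $1$ by Eq.~\ref{FQ}. The infimum is below $2$, so lower semicontinuity leaves only one component. By the Schwarz inequality, the set where $x<\delta$ contributes $O(\delta^{1/2})$ to $A$, $V$ and $\Delta A$, uniformly in $n$. The limit arc therefore satisfies the constraints. It has energy below $2$, so it is simple, and it is a minimizer.

Now let any minimizer be given. Vary it by $\delta(ds)=\eta_1ds$ and $\delta\psi=\eta_2$, where $\eta_1,\eta_2$ are smooth with compact support in $(0,s_*)$. The only condition is $\int(\eta_1\cos\psi-\eta_2\sin\psi)\,ds=0$, which keeps the second pole on the axis; the distance between the poles is free. Small variations of this kind keep the arc simple.

The first variations of $\Fb,\Delta A,A,V$ must be linearly dependent, since otherwise the inverse function theorem would lower $\Fb$ at fixed constraints. Thus $\int\Lambda\,ds$ is stationary for some
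\[
\Lambda=4\alpha_0xH^2+2\alpha_1xH+\alpha_2x+\alpha_3x^2\sin\psi
\]
whose coefficients are not all zero. As in Ref.~\cite{JS}, there is then a function $\gamma(s)$ with
\begin{equation}
\Lambda-\dot\psi\,\Lambda_{\dot\psi}=\gamma\cos\psi,\qquad\frac d{ds}\Lambda_{\dot\psi}=\Lambda_\psi+\gamma\sin\psi,\qquad\dot\gamma=\Lambda_x .
\label{EL}
\end{equation}

Suppose first that $\alpha_0=0$. Eliminating $\gamma$ from the first two equations gives $\alpha_1c_p^2+\alpha_2c_p+\alpha_3=0$, so $c_p$ is constant. The vesicle then consists of two hemispheres joined by a cylinder of some length $4\mu\ge0$. If $\mu=0$ it is the sphere, for which (C) is clear. We show that for $\mu>0$ it is not a minimizer.

Take a cylinder of radius $R$ and length $l$, and close it by caps with support functions $R+h(\psi)$. Here $h=\varepsilon\cos^2\psi$ on one cap and $h=-\nu\varepsilon\cos^4\psi$ on the other, with $\varepsilon>0$ small and $0\le\nu\le1$. On the caps $x=R\sin\psi+\xi$, where $\xi=h\sin\psi+h'\cos\psi$, and $ds=(R+h+h'')\,d\psi$. Steiner's formulas give
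\[
\Delta A=R+m,\qquad A=R^2+2Rm+a_0,\qquad V=R^3+3R^2m+3Ra_0+v_0 ,
\]
where
\begin{gather*}
m=\frac l4+\varepsilon\Big(\frac16-\frac\nu{10}\Big),\qquad a_0=\frac12\int\xi\,(h+h'')\,d\psi=O(\varepsilon^2),\\
v_0=\frac34\int\xi^2(h+h'')\sin\psi\,d\psi=\varepsilon^3\Big(\frac1{70}-\frac{27\nu^3}{286}\Big).
\end{gather*}
Choosing $m=(\mu^2+a_0)^{1/2}$ and $R=\Delta A-m$ restores $A$ and $\Delta A$. Since
\[
V-3A\,\Delta A+2\Delta A^3=v_0-3a_0m+2m^3=2\mu^3+v_0+O(\varepsilon^4),
\]
the volume is also restored for some $\nu\in(0,1)$, by the intermediate value theorem. By Eq.~\ref{FQ} the energy is $1+l/(8R)+O(\varepsilon^2)$. The radius has changed by $O(\varepsilon^2)$, while $l\le4\mu-\frac4{15}\varepsilon+O(\varepsilon^2)$. The energy has therefore decreased.

We may thus take $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(1,-N,-L,-M)$. The last two equations in Eq.~\ref{EL}, with $\dot x=\cos\psi$, form an analytic system for $x>0$. So the contour is analytic between the poles. Eliminating $\gamma$ from the first two equations gives $\HH=0$.

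Near a pole put $u=\sin\psi$, $j=2xH$ and $\tau=-\ln x$. The equation $\HH=0$ becomes
\begin{equation}
\frac{du}{d\tau}=u-j,\quad\frac{dj}{d\tau}=-j+\frac{uj(j-2u)+Lux^2+Nu^2x+Mx^3}{2(1-u^2)},\quad\frac{dx}{d\tau}=-x .
\label{pole}
\end{equation}
Finiteness of $Q$ means that $u^2+j^2+x^2$ is integrable as $\tau\to\infty$. A constant multiple of this sum bounds $|d\ln(1+j^2)/d\tau|$. Hence $j$ has a limit, which must be zero. Also $u\to0$, so the orbit lies on the stable manifold of the origin.

The eigenvalues at the origin are $1,-1,-1$. The stable manifold is analytic, and on it the linear part of the flow is minus the identity. This has no resonances, so Poincar\'e's theorem \cite{IY} gives a unique analytic linearization tangent to the identity. The linearization is odd, because the vector field in Eq.~\ref{pole} is odd. Consequently $u$ is an odd analytic function of $e^{-\tau}=x$, and $z$ is an analytic function of $x^2$. This completes the proof of (C).

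We can now return to the proposal of Ref.~\cite{PSZ}. At an analytic pole $\HH$ is odd in $x$, for any multipliers, while $c_p$ is even. A solution of $x\HH=f_0$, $\HH=const.$ or $\HH=const.\times c_p$ with a nonzero constant is therefore not analytic there, and by (C) it is not a minimizer. If its energy is at most $2$, the infimum at the same $V$ and $\Delta A$ is below $2$. An analytic, force-free contour of strictly lower energy then exists. This proves the proposal for every such singular solution with $\Fb\le2$, a range that includes all the energies plotted in Ref.~\cite{PSZ}.

On the curve $V=V_*(\Delta A)$, with $0<\Delta A\le\sqrt2$ and $\Delta A\ne1$, the outcome is the opposite. Admit closed necks, that is, finite strings of contours meeting at their poles, each with either orientation and with $\Fb,A,V,\Delta A$ added up. By (A), a single contour on this curve has $\Fb>2$. By Eq.~\ref{FQ}, a string of two or more contours has $\Fb\ge2$, with equality only for two spheres, whose radii are then fixed by Eq.~\ref{two}. The two-sphere shape, which by (B) is a limit of ordinary vesicles, is thus the only global minimum. No smooth solution of any of the shape equations reaches its energy.

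We conclude that the cubic $V=\frac12\Delta A\,(3-\Delta A^2)$ is the exact upper boundary of the part of the axisymmetric phase diagram with energy below that of two spheres. Throughout that part smooth contours give the global minimum, and on the cubic they give way to a closed neck. We have not treated minima with $\Fb>2$. For $\Delta A<1$ our proof of Eq.~\ref{main} uses axial symmetry, and we leave open whether that assumption can be dropped.

\end{document}
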